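\documentclass[reqno, letterpaper, oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\Pr{\operatorname{\mathbb P{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gnp}{G_{n,p}}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\floor[1]{\lfloor#1\rfloor}

\title{A short proof of the jump of the clique chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A clique coloring of a graph gives at least two colors to every maximal clique with more than one vertex.
Lichev, Mitsche and Warnke explained why the number of colors needed for the random graph~$\Gnp$ drops by a polynomial factor near~$p=n^{-1/2}$:
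they determined this number for~$n^{-0.6} \le p \le n^{-0.4}$, up to polylogarithmic factors in one window and up to constant factors outside it.

We give a short proof of their theorem that uses only textbook inequalities.
The lower bound rests on Chebyshev's inequality and the Cauchy--Schwarz inequality, and the upper bound on one greedy coloring.
The proof also removes the polylogarithmic factors, confirming their conjectured order of magnitude throughout this range.
\end{abstract}

\section{Introduction}
Adding edges to a graph can never make it easier to color properly.
This is no longer so if we only forbid monochromatic maximal cliques, because new edges can absorb small maximal cliques into larger ones.
In random graphs the effect is abrupt, and the purpose of this paper is to give a simple account of it.

A \emph{clique coloring} of a graph~$G$ is a vertex coloring in which no color class contains an inclusion-maximal clique of~$G$ with at least two vertices.
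The \emph{clique chromatic number}~$\chi_c(G)$ is the least number of colors in such a coloring.

For the binomial random graph~$\Gnp$, this parameter was first studied by McDiarmid, Mitsche and Pra{\l}at~\cite{MMP}.
They found that its typical value falls from~$n^{1/2+o(1)}$ to~$n^{1/4+o(1)}$ while~$p=n^{-1/2+o(1)}$, and asked how this `jump' happens.
Lichev, Mitsche and Warnke~\cite{LMW} answered the question by tracing the jump to the factor~$e^{-np^2}$, which is roughly the probability that a given edge lies in no triangle.
Denser random graphs were treated by Alon and Krivelevich~\cite{AK}, Demidovich and Zhukovskii~\cite{DZ}, and Fernandez and Warnke~\cite{FW}.
To our knowledge, the argument in~\cite{LMW} is the only previous one that covers the jump.

\subsection{Main contributions}
We give a short and self-contained proof of the main result of~\cite{LMW}, in the following stronger form.
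\begin{theorem}[Main result]\label{thm:main}
Let~$n^{-0.6} \le p=p(n) \le n^{-0.4}$. Then, with high probability,\footnote{That is, with probability~$1-o(1)$ as~$n \to \infty$; we abbreviate this to \emph{whp}. Logarithms are natural, $N(v)$ is the neighborhood of~$v$ in~$\Gnp$, and~$n$ is always assumed to be large.}
\begin{equation}\label{eq:main}
\chi_c(\Gnp) \; = \; \Theta\biggl(\max\biggl\{\frac{e^{-np^2}np}{\log(np)}, \: \frac{p^{3/2}n}{\sqrt{\log n}}\biggr\}\biggr).
\end{equation}
\end{theorem}
Theorem~1.1 of~\cite{LMW} is the same statement, except that it allows extra polylogarithmic factors when ${1-o(1) \le 4np^2/\log n \le 2+o(1)}$.
That they can be dropped is part of the prediction in~\cite[Section~5]{LMW}.

For the lower bound we keep the outline of~\cite{MMP,LMW}:
every large vertex set~$S$ contains many small sets with no common neighbor outside~$S$, and by Janson's inequality one of them is a clique.
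The difficulty lies in the first of these two claims.
In~\cite{LMW} it is proved by a union bound over all~$S$, which requires a truncated random variable, a bounded differences inequality, and a dyadic count of high-degree vertices to control the truncation error.
We need none of these.
For pairs we take the union bound over a set that is smaller than~$S$ by a factor of order~$\log n$, together with its exceptional vertices, and then Chebyshev's inequality is strong enough.
For triples the claim follows deterministically from the maximum degree and codegree.

The upper bound in~\cite{LMW} combines three colorings for different ranges of~$p$.
It relies on the $O(\Delta/\log\Delta)$ bound of Joret, Micek, Reed and Smid~\cite{JMRS} for graphs of maximum degree~$\Delta$, and on the partition into triangle-free sets from~\cite[Theorem~3.1]{MMP}.
We replace all of this by one first-fit coloring, which works for every~$p$ in Theorem~\ref{thm:main}.

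\subsection{Organization of the paper}
The two bounds behind Theorem~\ref{thm:main} are stated in Section~\ref{sec:technical}, proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and combined in Section~\ref{sec:main}.
We close with some remarks in Section~\ref{sec:conclusion}.

\subsection{Main technical results}\label{sec:technical}
In all statements and proofs below we assume that~$n^{-0.6} \le p \le n^{-0.4}$, and write
\begin{equation}\label{def:s}
q := e^{-np^2}, \qquad s_2 := \frac{\log n}{pq} \qquad \text{and} \qquad s_3 := \frac{\sqrt{\log n}}{p^{3/2}} .
\end{equation}
Informally, $s_k$~is the size beyond which a vertex set can no longer avoid maximal cliques with~$k$ vertices.
\begin{theorem}\label{thm:lower}
For each~$k \in \{2,3\}$, whp~$\chi_c(\Gnp) \ge n/(500 s_k)$.
\end{theorem}
\begin{theorem}\label{thm:upper}
Whp~$\chi_c(\Gnp) \le 2000\, n/\min\{s_2,s_3\}$.
\end{theorem}

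Both proofs use two standard tail bounds for a binomial random variable~$X$.
Set~$a:=\sqrt{np}\log n$, so that~$a \le np$ and~$pa=o(1)$. Then
\begin{align}
\label{eq:tail1}
\Pr(|X-\E X| \ge a) & \le 2e^{-(\log n)^2/3} = o(n^{-2}) && \text{if~$\E X \le np$,}\\
\label{eq:tail2}
\Pr(X \ge 2\E X+y) & \le e^{-y} && \text{for all~$y \ge 0$.}
\end{align}
The first is Chernoff's bound~\cite[Theorem~2.1]{JLR}.
The second is Markov's inequality for~$e^X$, since~$\E e^X \le e^{(e-1)\E X}$.

\section{Lower bound: proof of Theorem~\ref{thm:lower}}\label{sec:lower}
Following~\cite{LMW}, we call a subset of~$S \subseteq [n]$ \emph{uncovered} (in~$S$) if its vertices have no common neighbor in~$[n] \setminus S$.
If a clique is uncovered in~$S$, then every maximal clique containing it lies inside~$S$.
So a set that contains an uncovered edge or triangle cannot be monochromatic in a clique coloring.
The next two lemmas supply many candidates for such cliques.
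\begin{lemma}\label{lem:pairs}
Whp every set of~$s=\ceil{500s_2}$ vertices contains at least~$qs^2/16$ uncovered pairs.
\end{lemma}
\begin{lemma}\label{lem:triples}
Whp every set of~$s=\ceil{500s_3}$ vertices contains at least~$s^3/16$ uncovered triples.
\end{lemma}
We turn a candidate into a clique in the same way as~\cite{MMP,LMW}, using the following form of Janson's inequality~\cite[Theorem~2.18]{JLR}.
Let~$E_1, \ldots, E_m$ be non-empty sets of vertex pairs, and set~$\mu:=\sum_i p^{|E_i|}$ and $\overline{\Delta}:=\sum_{(i,j):\, E_i \cap E_j \neq \emptyset}p^{|E_i \cup E_j|}$, where~$i=j$ is allowed.
Then the probability that~$\Gnp$ contains none of the~$E_i$ is at most~$e^{-\mu^2/\overline{\Delta}}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower} assuming Lemmas~\ref{lem:pairs}--\ref{lem:triples}]
Let~$s:=\ceil{500s_k}$. We may assume that~$s \le n$, as otherwise the claim is trivial.
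Fix an $s$-vertex set~$S$ and reveal the edges between~$S$ and~$[n] \setminus S$.
This determines the uncovered $k$-sets and leaves the pairs inside~$S$ untouched.
Suppose that there are as many uncovered $k$-sets as the relevant lemma asserts, and let the~$E_i$ be the edge sets of the complete graphs on them.

For~$k=2$ we have~$\mu \ge pqs^2/16$ and~$\overline{\Delta}=\mu$.
For~$k=3$ we have~$\mu \ge p^3s^3/16$ and~$\overline{\Delta} \le (1+3sp^2)\mu \le 2\mu$, because~$sp^2=O(\sqrt{p\log n})=o(1)$.
In both cases~\eqref{def:s} gives~$\mu \ge 4s\log n$, so the conditional probability that no uncovered $k$-set is a clique is at most~$e^{-\mu/2} \le n^{-2s}$.
Since there are at most~$n^s$ choices for~$S$, whp every $s$-vertex set contains an uncovered $k$-vertex clique.
Each class of a clique coloring then has at most~$s-1 \le 500s_k$ vertices.
\end{proof}

The proofs of both lemmas use the event~$\cD$ that, for all distinct vertices~$u$ and~$v$,
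\begin{equation}\label{def:D}
|N(v)| \le np+a \qquad \text{and} \qquad |N(u) \cap N(v)| \le L := 2np^2+3\log n .
\end{equation}
By~\eqref{eq:tail1}, \eqref{eq:tail2} and a union bound, $\cD$~holds whp.

\subsection{Many uncovered pairs: proof of Lemma~\ref{lem:pairs}}
The idea is that, for every set~$T$ of only about~$s_2/\log n$ vertices, all but~$O(s_2)$ vertices form many uncovered pairs with~$T$.
There are just~$e^{O(s_2)}$ such sets~$T$, so a weak probability bound for each single vertex suffices.
Controlling a large set through a small subset is in the spirit of Kleitman and Winston~\cite{KW}.
(When~$np^2$ is a small constant, the case~$k=2$ of the lower bound also follows, up to the value of the constant, from a different argument of Guo and Warnke~\cite{GW}.)

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Set~$t:=\ceil{1/(pq)}$ and~$b:=\ceil{200s_2}$, so that~$t\log n \le 2s_2$ and~$t+b \le s/2$.
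Given disjoint vertex sets~$T$ and~$B$ with~$|T|=t$ and~$|B|=b$, for~$v \in B$ let~$Z_v$ count the vertices~$u \in T$ for which~$\{u,v\}$ is uncovered in~$T \cup B$.
Call~$(T,B)$ \emph{bad} if~$Z_v < qt/4$ for all~$v \in B$.
We first show that whp no~$(T,B)$ is bad.

Fix~$(T,B)$ and reveal the sets~$A_u := N(u) \setminus (T \cup B)$ for~$u \in T$.
If~$\cD$ holds, then~$|A_u| \le np+a$ and~$|A_u \cap A_{u'}| \le L$ for all distinct~$u,u' \in T$.
Condition on any outcome of the sets~$A_u$ with these two properties.
Each~$Z_v$ now depends only on the unrevealed pairs between~$v$ and~$[n] \setminus (T \cup B)$, so the variables~$Z_v$ with~$v \in B$ are independent.
For a fixed~$v \in B$ we have~$Z_v=\sum_{u \in T}I_u$, where~$I_u$ indicates that~$v$ has no neighbor in~$A_u$.
Since~$np^3$, $pa$ and~$pL$ all tend to zero, for distinct~$u,u' \in T$ we have
\[
\E I_u \ge (1-p)^{np+a} \ge \frac{q}{2}
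\qquad \text{and} \qquad
\frac{\E (I_uI_{u'})}{\E I_u \E I_{u'}} = (1-p)^{-|A_u \cap A_{u'}|} \le 1+2pL .
\]
Hence~$\E Z_v \ge qt/2 \ge 1/(2p)$ and~$\Var Z_v \le \E Z_v+2pL(\E Z_v)^2$, and Chebyshev's inequality gives
\[
\Pr(Z_v < qt/4) \le \frac{4\Var Z_v}{(\E Z_v)^2} \le 8p+8pL \le 9pL .
\]
Writing~$x:=np^2$, we have~$npL \le (2x^2+3x)(\log n)/p \le 4e^x(\log n)/p=4s_2$. Therefore
\[
\Pr(\text{$\cD$ holds and some~$(T,B)$ is bad})
\le n^t \binom{n}{b}(9pL)^b
\le e^{2s_2}\Bigl(\frac{36es_2}{b}\Bigr)^{b}
\le e^{2s_2}\,2^{-200s_2} = o(1).
\]

Now suppose that no~$(T,B)$ is bad, and let~$S$ be any $s$-vertex set.
Let~$H$ be the graph on~$S$ formed by the pairs that are uncovered in~$S$, and let~$T$ consist of~$t$ vertices of smallest degree in~$H$.
Fewer than~$b$ vertices of~$S \setminus T$ have fewer than~$qt/4$ $H$-neighbors in~$T$.
Indeed, a set~$B$ of~$b$ such vertices would make~$(T,B)$ bad, since a pair that is uncovered in~$T \cup B$ is also uncovered in~$S$.
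So the $H$-degrees of the vertices in~$T$ sum to at least~$(s-t-b)qt/4 \ge t \cdot qs/8$.
By the choice of~$T$, the average degree of~$H$ is at least~$qs/8$, and thus~$H$ has at least~$qs^2/16$ edges.
\end{proof}

\subsection{Many uncovered triples: proof of Lemma~\ref{lem:triples}}
Here the event~$\cD$ alone suffices.
The computation is a weighted version of the usual proof of Corr\'adi's lemma on sets with small intersections (see~\cite[Section~2.1]{Jukna}).
Codegrees are also used to control high-degree vertices in~\cite{FW}.

\begin{proof}[Proof of Lemma~\ref{lem:triples}]
Assume~$\cD$, so that all degrees are at most~$D:=2np$.
From~$np^{5/2} \le 1$ we get
\begin{equation}\label{eq:DL}
\frac{D}{s} = O\biggl(\frac{np^{5/2}}{\sqrt{\log n}}\biggr)=o(1)
\qquad \text{and} \qquad
\frac{L^3}{s} = O\biggl(\frac{(np^{5/2})^3}{\sqrt{\log n}}+\frac{(\log n)^3}{n^{0.6}}\biggr)=o(1).
\end{equation}
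Given an $s$-vertex set~$S$, let~$d_w:=|N(w) \cap S|$ and~$M_j:=\sum_{w \in [n]}d_w^j$. Double counting gives
\[
M_2=\sum_{u,v \in S}|N(u) \cap N(v)| \le sD+s^2L \le 2s^2L .
\]
By the Cauchy--Schwarz inequality,
\[
M_3^2 = \biggl(\sum_{u \in S}\sum_{w \in N(u)}d_w^2\biggr)^2
\le s\sum_{w,w' \in [n]}d_w^2d_{w'}^2\,|N(w) \cap N(w') \cap S|
\le s\bigl(M_5+LM_2^2\bigr)
\le sD^2M_3+4s^5L^3 .
\]
Hence~$M_3 \le sD^2+2s^{5/2}L^{3/2}$, which is~$o(s^3)$ by~\eqref{eq:DL}.
At most~$\sum_w\binom{d_w}{3} \le M_3$ triples of~$S$ have a common neighbor, so at least~$\binom{s}{3}-M_3 \ge s^3/16$ triples are uncovered.
\end{proof}

\section{Upper bound: proof of Theorem~\ref{thm:upper}}\label{sec:upper}
We construct a coloring in which every class is triangle-free and every monochromatic edge lies in a triangle of~$\Gnp$.
As in~\cite{LMW}, we split the vertices into blocks with separate palettes, and look for these triangles outside the blocks.
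As in~\cite[Theorem~3.1]{MMP}, we grow triangle-free classes greedily and analyze them with Harris's inequality; first-fit colorings of random graphs go back to Grimmett and McDiarmid~\cite{GM}.
The new point is to impose both constraints in the same greedy step, with polynomially many colors per block.
It then suffices that a class accepts a vertex with probability~$n^{-1/50}$.

Set~$s:=\floor{\min\{s_2,s_3\}/500}$ and~$r:=\ceil{n^{1/20}}$.
Since~$s \le s_3 \le n^{0.9}\sqrt{\log n}$ and~$p^2s \le \sqrt{p\log n}$, we have
\begin{equation}\label{eq:rs}
pqs \le \frac{\log n}{500}, \qquad p^3s^2 \le \frac{\log n}{500^2}, \qquad p^2rs=o(1) \qquad \text{and} \qquad rs=o(n).
\end{equation}
Fix a partition of~$[n]$ into~$\ceil{n/(rs)}$ \emph{blocks} of size at most~$rs$.
Two distinct vertices of a block~$U$ are \emph{partners} if they have no common neighbor outside~$U$.
This relation depends only on the edges between~$U$ and~$[n] \setminus U$.

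\begin{lemma}\label{lem:sparse}
Whp the following event~$\cG$ holds:
every vertex has at most~$r(4qs+1)$ partners, and every set of at most~$s$ vertices spans at most~$ps^2+2s\log n$ edges.
\end{lemma}
\begin{proof}
The first part is similar to an estimate in~\cite[Lemma~3.2]{LMW}.
Let~$v$ lie in the block~$U$, and reveal~$N(v) \setminus U$.
By~\eqref{eq:tail1}, with probability~$1-o(n^{-2})$ this set has at least~$(n-rs)p-a$ elements.
In that case the other vertices of~$U$ are partners of~$v$ independently, each with probability
\[
(1-p)^{|N(v) \setminus U|} \le e^{-np^2+p^2rs+pa} \le 2q .
\]
By~\eqref{eq:tail2}, with probability at least~$1-n^{-2}$ the vertex~$v$ then has at most~$4qrs+2\log n \le r(4qs+1)$ partners.

By~\eqref{eq:tail2} again, a given $s$-vertex set spans more than~$ps^2+2s\log n$ edges with probability at most~$n^{-2s}$.
Union bounds over the~$n$ vertices and the at most~$n^s$ sets finish the proof, since each smaller set is contained in an $s$-vertex set.
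\end{proof}

Call an event \emph{decreasing} if it is preserved when edges are deleted.
Harris's inequality~\cite{Harris} states that, when edges appear independently, the probability of an intersection of decreasing events is at least the product of their probabilities.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Give each block its own~$3r$ color classes, initially empty, and process its vertices in increasing order.
A class~$C$ \emph{accepts} the current vertex~$v$ if
\begin{enumerate}[(a)]
\itemsep0pt
\item $|C|<s$,
\item $v$ is adjacent to none of its partners in~$C$, and
\item $v$ is not adjacent to both ends of any edge inside~$C$.
\end{enumerate}
We add~$v$ to the first class of its block that accepts it.
If there is none, the procedure for this block \emph{stops at~$v$}.

Suppose that the procedure never stops.
By~(c) a monochromatic clique has at most two vertices, and by~(b) the ends of a monochromatic edge have a common neighbor.
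So we obtain a clique coloring, and the number of colors is at most
\[
3r\ceil{n/(rs)} = (3+o(1))\,n/s \le 2000\, n/\min\{s_2,s_3\} .
\]
By Lemma~\ref{lem:sparse} it thus suffices to show that, for each vertex~$v$,
\begin{equation}\label{eq:stop}
\Pr(\text{$\cG$ holds and the procedure stops at~$v$}) \le \exp\bigl(-n^{0.03}\bigr).
\end{equation}

Let~$U$ be the block of~$v$.
Reveal the edges between~$U$ and~$[n] \setminus U$, and the edges among the vertices of~$U$ that precede~$v$.
This determines the partners of~$v$ and the run of the procedure on~$U$ before~$v$.
Condition on an outcome in which the procedure reaches~$v$, the vertex~$v$ has at most~$r(4qs+1)$ partners, and each current class of~$U$ spans at most~$ps^2+2s\log n$ edges.
No other outcome contributes to~\eqref{eq:stop}.

Of the~$3r$ classes, at most~$r$ have size~$s$, and at most~$r$ contain more than~$4qs+1$ partners of~$v$.
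Let~$C$ be one of the remaining classes, of which there are at least~$r$.
The pairs between~$v$ and~$C$ are unrevealed.
Conditions~(b) and~(c) together form an intersection of decreasing events: one of probability~$1-p$ for each partner in~$C$, and one of probability~$1-p^2$ for each edge in~$C$.
By Harris's inequality, the bound~$1-y \ge e^{-2y}$ for~$y \in [0,1/2]$, and~\eqref{eq:rs}, the class~$C$ accepts~$v$ with probability at least
\[
(1-p)^{4qs+1}(1-p^2)^{ps^2+2s\log n} \ge \exp\bigl(-8pqs-2p^3s^2-o(1)\bigr) \ge n^{-1/50} .
\]
Different classes are disjoint, so they accept~$v$ independently.
The conditional probability that no class accepts~$v$ is therefore at most~$\exp(-rn^{-1/50}) \le \exp(-n^{0.03})$, which proves~\eqref{eq:stop}.
\end{proof}

\section{Main contribution: proof of Theorem~\ref{thm:main}}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:lower} and~\ref{thm:upper}, whp~$\chi_c(\Gnp)$ lies between~$1/500$ and~$2000$ times
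\[
\frac{n}{\min\{s_2,s_3\}} = \max\biggl\{\frac{e^{-np^2}np}{\log n}, \: \frac{p^{3/2}n}{\sqrt{\log n}}\biggr\}.
\]
Since~$0.4\log n \le \log(np) \le 0.6\log n$, this gives~\eqref{eq:main}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
For~$n^{-1} \ll p \le n^{-0.6}$ it is known that whp~$\chi_c(\Gnp)=\Theta(np/\log(np))$, see~\cite{MMP}.
Together with Theorem~\ref{thm:main}, this shows that~\eqref{eq:main} holds for all~$n^{-1} \ll p \le n^{-2/5}$, which solves~\cite[Problem~1]{LMW} in that range.

We have not treated~$p>n^{-2/5}$.
The lower bound method of~\cite{LMW} also applies to cliques with more than three vertices, and gives their second theorem, an estimate up to logarithmic factors for all~$p$.
Fernandez and Warnke~\cite{FW} later found the order of magnitude for most~$n^{-2/5} \ll p \ll 1$, and showed that the prediction of~\cite{LMW} fails for some~$p$ slightly above~$n^{-2/5}$.

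We made no attempt to optimize constants, and the natural next question about the jump is the following.
\begin{problem}
Determine the typical value of~$\chi_c(\Gnp)$ up to a factor of~$1+o(1)$ when~$np^2=c\log n$, for each constant~$c>0$.
\end{problem}

\end{document}
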